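\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\ded}{\operatorname{ded}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}

\title{\bf On the Number of Dedekind Cuts\\ and the Branches of Kurepa Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cardinal $\ded\kappa$ is the supremum of the numbers of Dedekind cuts of linear orders of cardinality $\kappa$. By a theorem of Keisler, the number of types of a countable unstable theory is given by one of the three functions $\ded\kappa$, $(\ded\kappa)^{\aleph_0}$, $2^\kappa$. Mitchell separated the last two, and Chernikov, Kaplan and Shelah separated the first two. They asked whether all three can differ at the same cardinal.

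We prove that they can. From a supercompact cardinal we obtain a model of $ZFC$ in which $2^{\aleph_0}>\aleph_\om$ and $\ded\kappa<(\ded\kappa)^{\aleph_0}<2^\kappa$ for every uncountable $\kappa<2^{\aleph_0}$. This includes $\kappa=\aleph_1$, for which we show that large cardinals are needed. The main step is a forcing which turns a wide tree into a Kurepa tree with the same number of branches, and gives no small tree more branches than that.
\end{abstract}

\section{Introduction}

For an infinite cardinal $\kappa$, the cardinal $\ded\kappa$ is the supremum of the numbers of Dedekind cuts of linear orders of cardinality $\kappa$. It satisfies
$$\kappa<\ded\kappa\leq(\ded\kappa)^{\aleph_0}\leq 2^\kappa .$$
Keisler proved that the function which counts the types of a countable complete theory is one of six functions, and that for unstable theories it is one of the last three terms above \cite{kei}. Under $GCH$ these three terms are equal.

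Mitchell showed that $\ded\kappa<2^\kappa$ is consistent when $\kappa$ has uncountable cofinality \cite{mit}. In his model $\ded\kappa=(\ded\kappa)^{\aleph_0}$. Kunen observed that this equality holds whenever $\kappa^{\aleph_0}=\kappa$, and Keisler asked whether it can ever fail \cite{kei}. Chernikov, Kaplan and Shelah answered him with a model in which $\ded\aleph_\om=\aleph_{\om+\om}$ and $(\ded\aleph_\om)^{\aleph_0}=2^{\aleph_\om}=\aleph_{\om+\om+1}$ \cite{cks}. In the other direction, Chernikov and Shelah proved in $ZFC$ that $2^\kappa\leq\ded\ded\ded\ded\kappa$ \cite{cs}. The following problem was left open in \cite{cks} and has, to our knowledge, remained so.

\medskip
\noindent{\bf (P)}\quad Is it consistent that $\ded\kappa<(\ded\kappa)^{\aleph_0}<2^\kappa$ for some $\kappa$?
\medskip

We solve this problem.

\begin{The}\label{main}
Let $\nu$ be a supercompact cardinal. There is a generic extension in which $2^{\aleph_0}=\nu$ is a singular cardinal of cofinality $\om_1$ and, for every uncountable $\kappa<\nu$,
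$$\ded\kappa=\nu^{+\om},\qquad (\ded\kappa)^{\aleph_0}=\nu^{+\om+1},\qquad 2^\kappa>\nu^{+\om+1}.$$
\end{The}

In particular the first inequality of (P), obtained in \cite{cks} at a cardinal of cofinality $\om$, can hold at $\aleph_1$. This is the least possible cardinal, since $\ded\aleph_0=2^{\aleph_0}$.

Our plan has a parallel in a paper of Finkel \cite{fin}. He encodes a tree with countable levels, together with a set of its branches, in the models of one sentence. A question about these models becomes a question about Kurepa trees, which is then settled by forcing from a large cardinal. In our case the models are linear orders and the branches appear as cuts, through a classical coding \cite{bau,mit}. For Finkel it is enough to know whether a Kurepa tree exists. We have to make the largest number of branches equal to a cardinal $\lambda$ of cofinality $\om$, and this calls for a new forcing.

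The usual constructions do not achieve this. If $\lambda$ branches are added by countable conditions over a model of $CH$, then the tree $2^{<\om_1}$ of that model gets at least $\lambda^{\aleph_0}$ branches. If they are added independently by finite conditions, then $\lambda$ reals are added too, so $\ded\aleph_0\geq\lambda^{\aleph_0}$. We therefore produce the $\lambda$ branches beforehand, in a wide tree of cardinality $\nu<\lambda$. A forcing of cardinality only $\nu$ then identifies nodes until every level is countable, while keeping the branches distinct.

Several known ideas enter this forcing. Kurepa trees were added by finite conditions in \cite{js}. Our guards are a simple form of the side conditions of Todor\v{c}evi\'c \cite{tod}, and their intervals are modelled on the forcing of a club by finite conditions \cite{pfa}. Branches are counted by comparing isomorphic names, a method which goes back to Kunen.

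Section 2 collects the results which we quote. The wide tree is built in Section 3 and the Kurepa tree in Section 4. In Section 5 we prove Theorem \ref{main}, apply it to the counting of types, and show that large cardinals are necessary at $\aleph_1$.

\section{Review of earlier results}

Our general reference is \cite{jech}. Trees may have several roots. The level $\gamma$ of a tree $T$ is $T_\gamma$, and $T_{\leq\gamma}$ is the union of the levels up to $\gamma$. If $x$ has level at least $\gamma$, then $x\rs\gamma$ is the node of level $\gamma$ below or equal to $x$. A \emph{branch} is a chain $b$ which meets every level, and $b(\gamma)$ is its node of level $\gamma$. A \emph{Kurepa tree} has height $\om_1$, countable levels, and more than $\aleph_1$ branches.

\begin{The}[\cite{kei}]\label{six}
Let $T$ be a complete countable theory with infinite models, and let $f_T(\kappa)$ be the supremum of the numbers of $1$-types over its models of cardinality $\kappa$. Then $f_T$ is one of the following functions, and each of them occurs:
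$$\kappa,\quad \kappa+2^{\aleph_0},\quad \kappa^{\aleph_0},\quad \ded\kappa,\quad (\ded\kappa)^{\aleph_0},\quad 2^\kappa .$$
\end{The}

\begin{The}[\cite{bau}, see also \cite{cks}]\label{coding}
The cardinal $\ded\kappa$ is the supremum of the numbers of branches of the trees which have at most $\kappa$ nodes and whose height is a regular cardinal.
\end{The}

This is usually stated for maximal chains in arbitrary trees with at most $\kappa$ nodes. The two forms are equivalent. There are at most $\kappa$ possible lengths, at most $\kappa$ maximal chains have a last node, and a chain of limit length is determined by a cofinal set of levels of regular order type.

We shall use two theorems on large cardinals.

\begin{The}[\cite{lav}]\label{laver}
If $\nu$ is supercompact, there is a generic extension in which $CH$ holds, $GCH$ holds from $\nu$ on, and $\nu$ remains supercompact after any ${<}\nu$-directed closed forcing.
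\end{The}

\begin{The}[\cite{mag}]\label{magidor}
Let $(U_i)_{i<\om_1}$ be normal measures on $\nu$ such that $U_i\in\Ult(V,U_j)$ for $i<j$, and let $A$ belong to all of them. There is a $\nu^+$-c.c.\ extension, with the same cardinals and the same subsets of $\om_1$, in which $\nu$ is a strong limit cardinal and $A$ contains a continuous increasing sequence $(\nu_i)_{i<\om_1}$ cofinal in $\nu$.
\end{The}

The next lemma is the combinatorial form of Silver's theorem on singular cardinals \cite{bp,gh}. We include its short proof.

\begin{Lem}\label{silver}
Let $\nu$ be a strong limit cardinal and let $(\nu_i)_{i<\om_1}$ be a continuous increasing sequence of infinite cardinals cofinal in $\nu$. Let $B$ be a set of branches of a tree of height $\om_1$, and let $n<\om$. If $|\{b(i): b\in B\}|\leq\nu_i^{+n}$ for all $i$ in a stationary set $S$, then $|B|\leq\nu^{+n}$.
\end{Lem}

\proo For $i\in S$ regard the nodes $b(i)$ as ordinals below $\nu_i^{+n}$. Suppose $n=0$. By Fodor's lemma each $b$ is bounded by some $\nu_j$ on a stationary subset of $S$, and $b$ is determined by its restriction to this set. So $|B|\leq\sum_j\nu_j^{\aleph_1}=\nu$.

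Suppose $n>0$. Write $b\preceq c$ if $b(i)\leq c(i)$ for stationarily many $i\in S$. By induction each $c$ has at most $2^{\aleph_1}\cdot\nu^{+(n-1)}=\nu^{+(n-1)}$ predecessors. If $|B|>\nu^{+n}$, take $B'\subseteq B$ of cardinality $\nu^{+n}$, and $c\in B$ which precedes no member of $B'$. Any two branches are comparable, so all members of $B'$ precede $c$. This is a contradiction. \ep

\section{A tree with $\nu^{+\om}$ branches}

\begin{Deff}
A tree $\Theta$ of height $\om_1$ is \emph{sparse} if, for every limit ordinal $\delta<\om_1$:
\begin{enumerate}
\item[(a)] distinct nodes of $\Theta_\delta$ have distinct sets of predecessors;
\item[(b)] for each countable $N\subseteq\Theta$, only countably many nodes of $\Theta_\delta$ have all their predecessors in $N$.
\end{enumerate}
\end{Deff}

\begin{The}\label{ground}
Let $\nu$ be supercompact. There is a generic extension in which, with $\lambda=\nu^{+\om}$:
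\begin{enumerate}
\item[(1)] $CH$ holds and $\nu$ is a strong limit cardinal of cofinality $\om_1$;
\item[(2)] $\lambda^{\aleph_0}=\lambda^+<\nu^{\aleph_1}$;
\item[(3)] there is a sparse tree with levels of cardinality less than $\nu$ and with exactly $\lambda$ branches.
\end{enumerate}
\end{The}

The proof goes through three models. The first one, $V_0$, is given by Theorem \ref{laver}.

For $n\geq1$ let $\mathbb{K}_n$ be the following version of Stewart's forcing for adding a Kurepa tree. A condition is a triple $(\beta,t,f)$. Here $\beta<\nu$, the set $t\subseteq 2^{\leq\beta}$ is closed under initial segments and contains the null sequence of length $\beta$, and $f$ is a partial function of cardinality less than $\nu$ from $\nu^{+n}$ into $t\cap2^\beta$. A condition $(\beta',t',f')$ is stronger if $\beta'\geq\beta$, $t'\cap2^{\leq\beta}=t$, and $f'(\xi)$ extends $f(\xi)$ for all $\xi\in\operatorname{dom}f$.

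A directed set of fewer than $\nu$ conditions has a lower bound. If its heights have no maximum, there is a canonical one, whose top level consists of the null sequence and of the unions of the sequences assigned to each index $\xi$.

Let $V_1$ be an extension of $V_0$ by the full product of the $\mathbb{K}_n$ and of $\operatorname{Add}(\nu,\lambda^{++})$. This product is ${<}\nu$-directed closed, and it is $\nu^+$-c.c.\ by the $\Delta$-system lemma. So $\nu$ is supercompact in $V_1$ and $2^\nu\geq\lambda^{++}$. The $n$-th factor gives a tree $K_n\subseteq2^{<\nu}$ and pairwise distinct branches $b_\xi$ for $\xi<\nu^{+n}$.

\begin{Lem}\label{exact}
In $V_1$ the tree $K_n$ has exactly $\nu^{+n}$ branches.
\end{Lem}

\proo Suppose that $p_0$ forces $\dot b$ to be a branch different from the null branch and from every $b_\xi$. Choose a decreasing sequence $(p_k)_{k<\om}$, with $n$-th coordinates $(\beta_k,t_k,f_k)$ of strictly increasing heights, such that $p_{k+1}$ forces $\dot b$ to differ below $\beta_{k+1}$ from the null branch and from $b_\xi$ for each $\xi\in\operatorname{dom}f_k$. This is possible because $\nu$ remains regular. Take a lower bound whose $n$-th coordinate is the canonical one. It forces that $\dot b$ contains no node of level $\sup_k\beta_k$, which is absurd. \ep

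In $V_1$ let $A$ be the set of inaccessible $\alpha<\nu$ such that $|K_n\cap2^\alpha|\leq\alpha^{+n}$ for all $n\geq1$. The next lemma adapts an argument of Solovay.

\begin{Lem}\label{measures}
In $V_1$, every $X\subseteq\mathcal{P}(\nu)$ belongs to the ultrapower by some normal measure on $\nu$ which contains $A$.
\end{Lem}

\proo Let $j:V_1\to M$ witness that $\nu$ is $2^\nu$-supercompact, and let $U$ be the derived normal measure. The nodes of level $\nu$ of $j(K_n)$ determine distinct branches of $K_n$. By Lemma \ref{exact} we get $\nu\in j(A)$, that is, $A\in U$.

Membership of $X$ in an ultrapower is witnessed by a function from $\nu$ to $V_\nu$, and $M$ contains all subsets of $\mathcal{P}(\nu)$. So $M$ and $V_1$ have the same counterexamples to the lemma. The factor embedding from $\Ult(V_1,U)$ to $M$ fixes $\nu$ and all its subsets, hence also every subset of $\mathcal{P}(\nu)$ in its domain. If there were a counterexample, then by elementarity there would be one in $\Ult(V_1,U)$. This is impossible since $A\in U$. \ep

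\noindent{\bf Proof of Theorem \ref{ground}.} A countable sequence of measures can be coded by one subset of $\mathcal{P}(\nu)$. So Lemma \ref{measures} yields by recursion measures as in Theorem \ref{magidor}. Let $V_2$ and $(\nu_i)_{i<\om_1}$ be given by that theorem. Then (1) holds, $\nu^{\aleph_0}=\nu$, and $\nu^{\aleph_1}=2^\nu\geq\lambda^{++}$.

The extension $V_0\subseteq V_2$ is $\nu^+$-c.c. Thus each countable subset of $\lambda$ is included in a subset of $\lambda$ of cardinality $\nu$ which lies in $V_0$. There are $\lambda^+$ such sets, so $\lambda^{\aleph_0}=\lambda^+$. This proves (2).

Let $\Theta$ be the disjoint union of the trees $K_n$, each restricted to the levels $\nu_i$. By Lemma \ref{silver} and the definition of $A$, the $n$-th part still has exactly $\nu^{+n}$ branches. So $\Theta$ has exactly $\lambda$ branches, and its levels have cardinality less than $\nu$. Property (a) holds because $(\nu_i)$ is continuous.

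For (b), let $\delta$ be a limit ordinal, let $\alpha=\nu_\delta$, and let $X\subseteq K_n\cap2^\alpha$ have cardinality $\aleph_1$. It suffices to show that the nodes of $X$ have uncountably many predecessors in $\Theta$. The set $X$ is included in a set of $V_1$ of cardinality at most $\alpha^{+n}$. The cardinals $\alpha^{+n},\dots,\alpha^+$ are regular in $V_2$ and exceed $\aleph_1$. Descending through them, we include $X$ in a set of $V_1$ of cardinality at most $\alpha$. As $\alpha$ has cofinality $\om$ in $V_2$, an uncountable part of $X$ lies in a set $Y\subseteq2^\alpha$ of $V_1$ with $|Y|<\alpha$. But $\alpha$ is regular in $V_1$, so the members of $Y$ have distinct restrictions to some $\nu_i$ with $i<\delta$. \ep

\section{The branches of trees of height $\om_1$}

The main result of this section uses no large cardinal.

\begin{The}\label{forcing}
Assume $CH$. Let $\Theta$ be a sparse tree with exactly $\lambda$ branches, where $2^{\aleph_1}\leq\lambda$ and $|\Theta_{\leq\gamma}|^{\aleph_1}\leq\lambda$ for all $\gamma<\om_1$. There is an $\aleph_2$-c.c.\ forcing $\PP$ of cardinality at most $|\Theta|^{\aleph_0}$ which preserves $\om_1$ and forces the following.
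\begin{enumerate}
\item[(1)] There is a Kurepa tree with $\lambda$ branches.
\item[(2)] If $\kappa^{\aleph_1}\leq\lambda$ in the ground model, then every tree of height $\om_1$ with at most $\kappa$ nodes has at most $\lambda$ branches.
\end{enumerate}
\end{The}

We first define $\PP$, and then prove the theorem through a series of lemmas.

Adjoin to $\Theta$ pairwise disjoint new branches $Z_k$, for $k<\om_1$, each with its own root. The hypotheses remain true. Fix a well ordering of $\Theta$ in which the nodes $Z_k(\gamma)$ increase with $k$, for each $\gamma$. Order types of sets of nodes refer to this well ordering. We shall use that an indecomposable ordinal $\rho$ is not a finite union of sets of order type less than $\rho$.

A \emph{link} is a pair $\{x,y\}$ of nodes of the same level. A \emph{guard} of level $\delta$ is a triple $(\delta,\varepsilon,N)$, where $\delta\leq\varepsilon<\om_1$ and $N\subseteq\Theta_\delta$ has order type at most $\varepsilon$. For a finite set $p$ of links and guards, let $\Gamma_\delta(p)$ be the finite graph formed by the pairs $\{x\rs\delta,y\rs\delta\}$, where $\{x,y\}$ is a link of $p$ of level at least $\delta$. Loops are allowed.

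\begin{Deff}
A condition of $\PP$ is a finite set $p$ of links and guards such that:
\begin{enumerate}
\item[(1)] the intervals $[\delta,\varepsilon]$ of any two guards of $p$ are equal or disjoint;
\item[(2)] each guard $(\delta,\varepsilon,N)$ of $p$ is \emph{respected}: no path of $\Gamma_\delta(p)$ joins two distinct members of $N$.
\end{enumerate}
We put $q\leq p$ if $q\supseteq p$.
\end{Deff}

A link identifies two nodes, and with them their predecessors. A guard promises that the members of $N$ will never be identified. By (1), a guard of level $\alpha$ forces all guards of lower level to have order type less than $\alpha$.

The \emph{support} $\supp p$ is the downward closure of the set of nodes which occur in the links and guards of $p$. It is countable. An ordinal is \emph{above} $p$ if it exceeds the levels of the links of $p$ and the ordinals $\varepsilon$ of its guards. Any guard whose level is above $p$ can be added to $p$. Clearly $|\PP|\leq|\Theta|^{\aleph_0}$.

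\begin{Lem}\label{copies}
Let $\mu$ be infinite and $|J|\leq\mu$. For each $i<(2^\mu)^+$ let $(q^i_\alpha)_{\alpha\in J}$ be a family of conditions, and let $S^i$ be the union of their supports. There are an uncountable set $I$ of indices and a set $R$ such that, for distinct $h,i\in I$:
\begin{enumerate}
\item[(1)] $S^h\cap S^i=R$;
\item[(2)] some tree isomorphism $\pi_{hi}:S^h\to S^i$ fixes $R$ pointwise and sends every $q^h_\alpha$ to $q^i_\alpha$;
\item[(3)] every $q^h_\alpha\cup q^i_\alpha$ is a condition.
\end{enumerate}
In particular $\PP$ is $\aleph_2$-c.c.
\end{Lem}

\proo The $\Delta$-system lemma gives (1) for $(2^\mu)^+$ indices. There are at most $2^\mu$ isomorphism types over $R$, which gives (2).

The two conditions in (3) have the same intervals. The union of $\pi_{hi}$ and of the identity of $S^i$ sends paths of $\Gamma_\delta(q^h_\alpha\cup q^i_\alpha)$ to paths of $\Gamma_\delta(q^i_\alpha)$. It also sends each guard injectively onto a guard of $q^i_\alpha$. So all guards are respected. The last assertion is the case $\mu=\aleph_0$, by $CH$. \ep

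Let $G$ be generic. Identify two nodes of $\Theta_\gamma$ if they are joined by a path of $\Gamma_\gamma(p)$ for some $p\in G$. Identified nodes have identified predecessors, so the classes form a tree $T$ with the same levels as $\Theta$.

\begin{Lem}\label{kurepa}
The levels of $T$ are countable, and distinct branches of $\Theta$ from the ground model give distinct branches of $T$.
\end{Lem}

\proo Given two distinct branches $\xi,\xi'$, it is dense to have a guard containing two distinct nodes $\xi(\alpha),\xi'(\alpha)$. This proves the second assertion.

Fix $\gamma$. It is dense to have a guard $(\alpha,\alpha,\emptyset)$ with $\alpha>\gamma$ infinite and indecomposable. Let $q$ contain such a guard and let $x\in\Theta_\gamma$. The guards of $q$ of level at most $\gamma$ have order type less than $\alpha$. So infinitely many $Z_k$ with $k<\alpha$ meet none of them. Choose one whose root is not the root of $x$ or of a linked node of $q$. Adding the link $\{x,Z_k(\gamma)\}$ to $q$ gives a condition. Hence, by density, every class of level $\gamma$ contains a node $Z_k(\gamma)$ with $k<\alpha$. \ep

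The preservation of $\om_1$ and the bound on branches both rest on the following construction.

Fix a condition $p$ and dense sets $D_\alpha$ for $\alpha<\om_1$. Let $C$ be the club of limit ordinals above $p$. We choose $q_\alpha$ by recursion on $\alpha\in C$. Put
$$S_\alpha=\bigcup\{\supp q_\beta:\beta\in C\cap\alpha\}.$$
Call a node of $\Theta_\alpha$ \emph{old} if all its predecessors are in $S_\alpha$, and \emph{new} otherwise. Since $\Theta$ is sparse, the old nodes form a countable set. Add to $p$ a guard of level $\alpha$ with this set, and extend the result to $q_\alpha\in D_\alpha$.

The sets $\supp q_\alpha\setminus S_\alpha$ are pairwise disjoint. So a given countable set meets only countably many of them.

List the nodes which occur in the links of $q_\alpha$ as $y^k_\alpha$ for $k<r$. Let $X_\alpha$ be the set of vertices of $\Gamma_\alpha(q_\alpha)$, and list its old members as $x^l_\alpha$ for $l<m$. By Fodor's lemma and property (a) of sparse trees, there are $\gamma<\om_1$ and a stationary set $E\subseteq C\setminus(\gamma+1)$ such that the following holds for $\alpha\in E$.

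\begin{enumerate}
\item[(S1)] The number $r$ and the pairs of indices which are linked do not depend on $\alpha$. For each $k$, either $y^k_\alpha$ has a fixed level less than $\gamma$, or it has level at least $\alpha$ for all $\alpha\in E$.
\item[(S2)] The guards of $q_\alpha$ of level less than $\alpha$ are $(\delta_j,\varepsilon_j,N^j_\alpha)$ for $j<n$, where $n$ and $\delta_j\leq\varepsilon_j<\gamma$ do not depend on $\alpha$.
\item[(S3)] The map $x\mapsto x\rs\gamma$ is injective on $X_\alpha$ and sends its new members outside $S_\alpha$. The number $m$ and the nodes $x^l_\alpha\rs\gamma$ do not depend on $\alpha$.
\end{enumerate}
Shrinking $E$ finitely many more times, we also get:
\begin{enumerate}
\item[(S4)] For each $l<m$, either there is a branch $\xi_l$ of $\Theta$ with $x^l_\alpha=\xi_l(\alpha)$ for all $\alpha\in E$, or no branch contains $x^l_\alpha$ for stationarily many $\alpha\in E$.
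\end{enumerate}
In the first case of (S4) we call $l$ \emph{straight}.

Let $\gamma\leq\delta<\alpha$. By (S3) the graph $\Gamma_\delta(q_\alpha)$ is a copy of $\Gamma_\alpha(q_\alpha)$, and we call its vertices old or new accordingly. The guard of level $\alpha$ gives:
\begin{enumerate}
\item[$(*)$] Each component of $\Gamma_\delta(q_\alpha)$ has at most one old vertex. The new vertices lie in $\supp q_\alpha\setminus S_\alpha$.
\end{enumerate}

\begin{Lem}\label{split}
For every stationary $E'\subseteq E$ there are $\zeta<\om_1$ and stationary sets $E_1,E_2\subseteq E'\setminus(\zeta+1)$ such that $x^l_\alpha\rs\zeta\neq x^l_\beta\rs\zeta$ whenever $\alpha\in E_1$, $\beta\in E_2$ and $l$ is not straight.
\end{Lem}

\proo Start with $E_1=E_2=E'$ and treat the indices $l$ one after the other. For $\zeta<\alpha$ we have $x^l_\alpha\rs\zeta\in S_\alpha$. So, for fixed $\zeta$, every stationary subset of $E$ has a stationary subset on which $x^l_\alpha\rs\zeta$ is constant.

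Suppose that for no $\zeta$ can we shrink $E_1$ and $E_2$ so as to get two different constants. Then for each $\zeta$ there is a node $t_\zeta$ such that $x^l_\alpha\rs\zeta=t_\zeta$ for all $\alpha\in E_1$ outside a nonstationary set. These nodes form a branch. By a diagonal intersection and property (a), $x^l_\alpha=t_\alpha$ for stationarily many $\alpha\in E_1$. So $l$ is straight. \ep

Fix now a countable $M\prec H(\chi)$, with $\chi$ large, which contains all the objects above and satisfies $\alpha_0=M\cap\om_1\in E$. Note that $S_{\alpha_0}\subseteq M$ and $\gamma<\alpha_0$. The next lemma is the reason for bounding the order types of guards.

\begin{Lem}\label{avoid}
Let $E'\in M$ be an uncountable subset of $E$, and let $F$ be a finite set of nodes disjoint from $M$. For uncountably many $\alpha\in E'$, the set $F$ is disjoint from $\bigcup_{j<n}N^j_\alpha$.
\end{Lem}

\proo Call a finite set \emph{unavoidable} if it meets $\bigcup_jN^j_\alpha$ for all but countably many $\alpha\in E'$.

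Suppose that there are pairwise disjoint unavoidable sets $F_\zeta$ for $\zeta<\om_1$. Passing to a subsequence, we may assume that they have the same size and that, for each $e$, the $e$-th element of $F_\zeta$ increases with $\zeta$. Let $\rho>\gamma$ be countable and indecomposable. There is $\alpha\in E'$ such that every $F_\zeta$ with $\zeta<\rho$ meets $\bigcup_jN^j_\alpha$. For some pair $(j,e)$, the set of $\zeta<\rho$ such that the $e$-th element of $F_\zeta$ lies in $N^j_\alpha$ has order type $\rho$. This contradicts $\varepsilon_j<\rho$.

So a maximal disjoint family of unavoidable sets is countable. Choose one in $M$. Its union is included in $M$, hence every unavoidable set meets $M$. \ep

\begin{Lem}\label{amalgam}
To each condition $w\leq q_{\alpha_0}$ one can associate a stationary set $E_w\subseteq E$, with $E_w\in M$, which has the following property. For every uncountable $E'\subseteq E_w$ in $M$, there are uncountably many $\alpha\in E'$ such that $w\cup q_\alpha$ is a condition and $E_{w\cup q_\alpha}=E_w$.
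\end{Lem}

\proo Let $\Delta$ be the set of levels less than $\alpha_0$ of the guards of $w$. It contains every $\delta_j$. Let $F$ be the finite set of all vertices of the graphs $\Gamma_\delta(w)$ for $\delta\in\Delta$. Define $E_w$ as the set of those $\alpha\in E$, greater than all members of $\Delta$, which satisfy the following for all $\delta\in\Delta$, $k,k'<r$ and $j<n$, whenever the nodes are defined:
\begin{enumerate}
\item[(i)] if $y^k_{\alpha_0}\rs\delta\in M$ then $y^k_\alpha\rs\delta=y^k_{\alpha_0}\rs\delta$, and otherwise $y^k_\alpha\rs\delta\notin S_\alpha$;
\item[(ii)] $y^k_\alpha\rs\delta=y^{k'}_\alpha\rs\delta$ if and only if $y^k_{\alpha_0}\rs\delta=y^{k'}_{\alpha_0}\rs\delta$;
\item[(iii)] $y^k_\alpha\rs\delta_j\in N^j_\alpha$ if and only if $y^k_{\alpha_0}\rs\delta_j\in N^j_{\alpha_0}$;
\item[(iv)] $N^j_\alpha\cap F\cap M=N^j_{\alpha_0}\cap F\cap M$.
\end{enumerate}
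These requirements involve finitely many elements of $M$ and finitely many truth values, so $E_w\in M$. Since $\alpha_0\in E_w$, this set is stationary. It depends on $w$ only through $\Delta$ and $F\cap M$.

By Lemma \ref{avoid}, uncountably many $\alpha\in E'$ have these three properties:
\begin{itemize}
\item $\alpha$ is above $w$;
\item $\supp q_\alpha\setminus S_\alpha$ is disjoint from $M\cup\supp w$;
\item every $N^j_\alpha$ is disjoint from $F\setminus M$.
\end{itemize}
Fix such an $\alpha$ and put $w'=w\cup q_\alpha$. By (S2) the intervals of $w'$ are equal or disjoint. By (S2) and (i), passing from $w$ to $w'$ changes neither $\Delta$ nor $F\cap M$. It remains to see that each guard $(\delta,\varepsilon,N)$ of $w'$ is respected.

\smallskip
{\bf First case: $\delta\geq\alpha$.} The guard belongs to $q_\alpha$, and $\Gamma_\delta(w')=\Gamma_\delta(q_\alpha)$.

\smallskip
{\bf Second case: $\alpha_0\leq\delta<\alpha$.} The guard belongs to $w$. By $(*)$, each component of $\Gamma_\delta(q_\alpha)$ contains at most one node of $\supp w$. So the edges coming from $q_\alpha$ can be removed from any path between two nodes of $\supp w$.

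\smallskip
{\bf Third case: $\delta<\alpha_0$.} Then $\delta\in\Delta$. Let $\varphi$ send each $y^k_\alpha\rs\delta$ to $y^k_{\alpha_0}\rs\delta$ and fix the other nodes of $\Theta_\delta$. It is well defined by (ii). It fixes the nodes of $\supp w$, by (i) and the choice of $\alpha$. As $q_{\alpha_0}\subseteq w$, it sends paths of $\Gamma_\delta(w')$ to paths of $\Gamma_\delta(w)$. This settles the guards of $w$.

Suppose now that $\delta=\delta_j$ and $N=N^j_\alpha$. Let $a\in N$ be a vertex of $\Gamma_\delta(w')$. If $a\in F$, then $a\in M$ by the choice of $\alpha$, and $\varphi(a)=a\in N^j_{\alpha_0}\cap M$ by (iv). If $a\notin F$, then $a$ is some $y^k_\alpha\rs\delta$, and $\varphi(a)\in N^j_{\alpha_0}\setminus M$ by (i) and (iii). With (ii), this shows that $\varphi$ maps the vertices lying in $N$ injectively into $N^j_{\alpha_0}$. Since $w$ respects $(\delta_j,\varepsilon_j,N^j_{\alpha_0})$, no two of them are joined by a path. \ep

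\begin{Lem}\label{omega1}
The forcing $\PP$ preserves $\om_1$.
\end{Lem}

\proo Suppose that $p$ forces $\dot g$ to be an injection from the $\om_1$ of the ground model into $\om$. Carry out the construction with $q_\alpha$ deciding $\dot g(\alpha)$. Before choosing $M$, shrink $E$ so that the decided value is constant. By Lemma \ref{amalgam}, $q_{\alpha_0}$ is compatible with $q_\alpha$ for some other $\alpha\in E$. This is a contradiction. \ep

\noindent{\bf Proof of Theorem \ref{forcing}.} By Lemmas \ref{copies}, \ref{kurepa} and \ref{omega1}, cardinals are preserved and $T$ is a Kurepa tree with at least $\lambda$ branches. So it suffices to prove (2).

Suppose that $p$ forces that $\dot b_i$, for $i<\lambda^+$, are distinct branches of a tree of height $\om_1$ whose nodes are ordinals less than $\kappa$. For each $i$ carry out the construction above, with a condition $q^i_\alpha\leq p$ forcing $\dot b_i(\alpha)=t^i_\alpha$ for each $\alpha\in C$. Let $S^i$ be the union of the supports of these conditions. Attach to $i$ the following data:
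\begin{itemize}
\item the sequence $(t^i_\alpha)_{\alpha\in C}$;
\item the ordinal $\alpha_0$ and the set $S^i\cap\Theta_{\leq\alpha_0}$;
\item the finite set of the branches $\xi_l$, for $l$ straight.
\end{itemize}
By the hypotheses there are at most $\lambda$ possibilities. So $\lambda^+\geq(2^{\aleph_1})^+$ indices have the same data. Apply Lemma \ref{copies} to them, with $\mu=\aleph_1$, to get $I$ and $R$. For every $h\in I$, the set $R$ includes $S^h\cap\Theta_{\leq\alpha_0}$. It also includes the branches $\xi_l$.

Fix distinct $i,j\in I$. From now on $E$, $M$, $\gamma$ and $x^l_\alpha$ refer to the construction made for $i$. Choose $w\leq q^i_{\alpha_0}$ and $\eta<\om_1$ such that $w$ forces $\dot b_i(\eta)\neq\dot b_j(\eta)$. Since $\supp w$ is countable, there is $k\in I\setminus\{i,j\}$ with
$$\supp w\cap S^k\subseteq R .$$
We shall extend $w$ so that both $\dot b_i$ and $\dot b_j$ meet $\dot b_k$ above level $\eta$.

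Apply Lemma \ref{split} to $E_w$ inside $M$. This gives $E_1,E_2\in M$ and $\zeta<\alpha_0$. By two applications of Lemma \ref{amalgam} there are $\alpha\in E_1$ and $\beta\in E_2$ such that
$$u=w\cup q^i_\alpha\cup q^i_\beta$$
is a condition. At each step there are uncountably many choices. So we may require that $\alpha>\eta$, that $\alpha$ is above $w$, and that $\beta$ is above $w\cup q^i_\alpha$. We may also require that $\supp w$ is disjoint from $\supp q^h_\alpha\setminus S^h_\alpha$ and from $\supp q^h_\beta\setminus S^h_\beta$, for $h\in\{i,j,k\}$. Put
$$v=q^i_\alpha\cup q^k_\alpha\cup q^k_\beta\cup q^j_\beta .$$
We claim that $w\cup v$ is a condition. Its intervals are those of $u$. Let $\varphi$ be the union of $\pi_{ji}$, $\pi_{ki}$ and the identity of $S^i$. It sends $v$ onto $q^i_\alpha\cup q^i_\beta$. Consider a guard of $w\cup v$, of level $\delta$.

\smallskip
{\bf First case: $\delta<\alpha_0$.} At this level $\varphi$ is the identity. So $w\cup v$ and $u$ have the same graph and the same guards.

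\smallskip
{\bf Second case: $\delta\geq\alpha$.} At this level $w$ contributes nothing. The map $\varphi$ sends paths of $\Gamma_\delta(v)$ to paths of $\Gamma_\delta(u)$, and sends the guard injectively onto a guard of $u$.

\smallskip
{\bf Third case: $\alpha_0\leq\delta<\alpha$.} The guard belongs to $w$. It suffices to prove that if a path of $\Gamma_\delta(v)$ joins two nodes $a,b\in\supp w$, then $a=b$.

Write $\Gamma=\Gamma_\delta(q^i_\alpha)$ and $\Gamma'=\Gamma_\delta(q^i_\beta)$. We first find their common vertices. A vertex of $\Gamma$ lies in $S^i_\beta$. If it is also a vertex of $\Gamma'$, then by $(*)$ it is an old vertex $x^l_\beta\rs\delta$. Its predecessor of level $\gamma$ is $x^l_\alpha\rs\gamma$, so by (S3) it is equal to $x^l_\alpha\rs\delta$. Since $\zeta<\delta$, the index $l$ is straight. Thus each common vertex is some $\xi_l(\delta)$. It is old in both graphs and it belongs to $R$. By $(*)$ it follows that each component of $\Gamma\cup\Gamma'$ has at most one old vertex.

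The image of our path under $\varphi$ lies in one such component. By the choice of $\alpha$ and $\beta$, its ends $\varphi(a)$ and $\varphi(b)$ are old. Hence $\varphi(a)=\varphi(b)$. If this node is in $R$, it is its own only preimage, and $a=b$.

Otherwise the component contains no common vertex of $\Gamma$ and $\Gamma'$. So the path uses only links of $q^i_\alpha\cup q^k_\al\cup\emptyset$, or only links of $q^k_\beta\cup q^j_\beta$. Because $\supp w\cap S^k\subseteq R$, the nodes $a$ and $b$ are then both in $S^i$ or both in $S^j$. The map $\varphi$ is injective on each of these sets, so again $a=b$.

\smallskip
The claim is proved. The condition $w\cup v$ forces $\dot b_i(\alpha)=\dot b_k(\alpha)$ and $\dot b_k(\beta)=\dot b_j(\beta)$. Therefore it forces $\dot b_i(\eta)=\dot b_j(\eta)$, contrary to the choice of $w$. \ep

\section{The number of cuts and the number of types}

Trees of greater height are easier to handle.

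\begin{Lem}\label{high}
In the situation of Theorem \ref{forcing}, let $\sigma$ be regular with $\aleph_2\leq\sigma\leq\kappa$, and let $\theta=2^\kappa$ be computed in the ground model. Then $\PP$ forces that every tree of height $\sigma$ with at most $\kappa$ nodes has at most $\theta$ branches.
\end{Lem}

\proo Suppose that $p$ forces that $\dot b_i$, for $i<\theta^+$, are distinct branches of such a tree, whose nodes are ordinals less than $\kappa$. For $\alpha<\sigma$ let $q^i_\alpha\leq p$ force $\dot b_i(\alpha)=t^i_\alpha$. By counting and by Lemma \ref{copies}, there are $i\neq j$ such that, for all $\alpha$, we have $t^i_\alpha=t^j_\alpha$ and $r_\alpha=q^i_\alpha\cup q^j_\alpha$ is a condition.

If the set $\{\alpha:r_\alpha\in\dot G\}$ were forced to be bounded in $\sigma$, the chain condition would give a fixed strict bound $\alpha^*$, and $r_{\alpha^*}$ would force the contrary. So some condition forces this set to be unbounded. It forces $p\in\dot G$ and $\dot b_i=\dot b_j$, a contradiction. \ep

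\noindent{\bf Proof of Theorem \ref{main}.} Let $V$ now denote the model of Theorem \ref{ground}, and let $\lambda=\nu^{+\om}$. Its sparse tree has cardinality at most $\nu$ and satisfies the hypotheses of Theorem \ref{forcing}. Let $G$ be generic for the corresponding forcing $\PP$. We have $|\PP|\leq\nu^{\aleph_0}=\nu$.

Every countable subset of $V$ in $V[G]$ is included in a countable set of $V$. Indeed the chain condition includes it in a set of $V$ of cardinality $\aleph_1$, and $\om_1$ is preserved. It follows that each subset of $\om$ in $V[G]$ has the form $\{n:\exists p\in G\ (p,n)\in Y\}$ for some countable $Y\subseteq\PP\times\om$ in $V$. Thus $2^{\aleph_0}\leq\nu$ in $V[G]$. The same covering property gives $\nu^{\aleph_0}=\nu$ and $\lambda^{\aleph_0}=\lambda^+$ in $V[G]$.

Let $\aleph_1\leq\kappa<\nu$, and consider in $V[G]$ a tree with at most $\kappa$ nodes and of regular height $\sigma$.
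\begin{itemize}
\item If $\sigma=\om$, it has at most $\kappa^{\aleph_0}\leq\nu$ branches.
\item If $\sigma=\om_1$, it has at most $\lambda$ branches by Theorem \ref{forcing}, and a Kurepa tree attains this bound.
\item If $\sigma\geq\om_2$, it has fewer than $\nu$ branches by Lemma \ref{high}.
\end{itemize}
By Theorem \ref{coding}, $\ded\kappa=\lambda$, and so $(\ded\kappa)^{\aleph_0}=\lambda^+$. Moreover $2^{\aleph_1}\geq\lambda>\nu$, whence
$$2^\kappa\geq2^{\aleph_1}\geq\nu^{\aleph_1}>\lambda^+ .$$

Finally, the tree $2^{<\om_1}$ of $V[G]$ has $2^{\aleph_0}$ nodes and more than $\lambda$ branches. So $2^{\aleph_0}$ cannot be less than $\nu$, and $2^{\aleph_0}=\nu$. \ep

The six functions of Theorem \ref{six} never take six distinct values at one cardinal. The first two agree if $\kappa\geq2^{\aleph_0}$, and the second and third agree otherwise. So the following consequence is optimal.

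\begin{Cor}
If the existence of a supercompact cardinal is consistent, then it is consistent that $f_T(\aleph_1)$ takes five distinct values as $T$ ranges over the complete countable theories with infinite models:
$$\aleph_1<2^{\aleph_0}<\ded\aleph_1<(\ded\aleph_1)^{\aleph_0}<2^{\aleph_1}.$$
\end{Cor}

We end by showing that a large cardinal hypothesis cannot be avoided in this corollary. Let $c$ be the least cardinality of a cofinal subset of $([2^{\aleph_0}]^{\leq\aleph_1},\subseteq)$.

\begin{Pro}
If $\ded\aleph_1<(\ded\aleph_1)^{\aleph_0}$, then $c>(2^{\aleph_0})^{+\om}$. Consequently there is an inner model with a measurable cardinal.
\end{Pro}

\proo Put $d=\ded\aleph_1$ and let $\mu\leq d$ be least with $\mu^{\aleph_0}>d$. Then $\mu>2^{\aleph_0}$ and $\mu$ has cofinality $\om$, so $d\geq(2^{\aleph_0})^{+\om}$. Trees of height $\om$ with $\aleph_1$ nodes have at most $2^{\aleph_0}$ branches. So Theorem \ref{coding} and a countable disjoint union give a tree $T$ of height and cardinality $\om_1$ with at least $\mu$ branches.

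As in Kunen's observation, consider the tree whose level $\gamma$ is $(T_\gamma)^\om$. It has $2^{\aleph_0}$ nodes and at least $\mu^{\aleph_0}$ branches. There are $c$ downward closed subtrees of cardinality at most $\aleph_1$ such that each branch lies in one of them. Hence $d<\mu^{\aleph_0}\leq c\cdot d$, and $c>d$.

If there is no inner model with a measurable cardinal, then the covering lemma for the core model \cite{dj}, together with $GCH$ in that model, gives $c\leq(2^{\aleph_0})^+$. \ep

We have not determined the exact consistency strength of the corollary, nor whether (P) can be obtained at some larger $\kappa$ without large cardinals.

\end{document}
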